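\documentclass[12pt,leqno]{amsart}
\usepackage[top=0.9in,text={5.85in,9.3in},left=1.325in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[itemize]{leftmargin=*,label=--}
\setlist[enumerate]{leftmargin=*}

\newcommand{\A}{\Lambda}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\Tcat}{\mathcal{T}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\theoremstyle{plain}
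\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}
\title[Nodal orders and ranks of complexes]{Nodal orders and the ranks of indecomposable complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for generically semisimple triangulated categories over a complete discrete valuation ring with perfect residue field. Either every endomorphism ring is a nodal order modulo torsion and every indecomposable object has rank at most two, or there are indecomposable objects of arbitrarily large rank. For the derived category of an order, the first case occurs precisely when the order is nodal, and this is detected by one inclusion involving the square of the canonical bimodule. It follows that nodal orders and gentle orders are closed under derived equivalence among orders. We also show that the depth of an arbitrary order, in the sense of Moy and Prasad, is a derived invariant.
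\end{abstract}
\maketitle

\tableofcontents

Two facts make the derived Morita theory of finite-dimensional gentle algebras unusually complete. The class is closed under derived equivalence, by a theorem of Schr\"oer and Zimmermann \cite{SZ}, and its members are classified by surfaces with line fields \cite{APS,Op}. Brauer graph algebras are closed under derived equivalence as well \cite{AZ}.

For \emph{gentle orders}, the analogues of gentle algebras in Krull dimension one, Gnedin \cite{Gn} factorized the derived Nakayama functor and found several derived invariants. His results compare two orders which are both assumed to be gentle. They do not say whether gentleness can itself be read off from the derived category.

Gentle orders belong to the class of \emph{nodal orders}. For algebras over an algebraically closed field, Drozd \cite{Dr} showed that these are exactly the orders with a tame module category, and Burban and Drozd \cite{BD} proved that they are derived tame. In mixed characteristic, or over other residue fields, there is a complete picture for commutative rings. It is due to Klingler and Levy \cite{KL}, and Hassler, Karr, Klingler and Wiegand \cite{HKKW} expressed it through the ranks of indecomposable modules. We know of no corresponding theorem for non-commutative orders.

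We characterize nodal orders by their derived categories over any complete discrete valuation ring $R$ with perfect residue field $\kk$, for example $\Z_p$, $\mathbb{F}_q[[x]]$ or $\mathbb{R}[[x]]$. The characterization comes from a statement about triangulated categories in which no order is given in advance.

Let $K$ be the field of fractions of $R$. Let $\Tcat$ be an $R$-linear triangulated category with finitely generated morphism modules which becomes semisimple over $K$; see Definition~\ref{dfn:gss} for the precise conditions. The \emph{rank} of an object $X$ is its length over $K$, and $E(X)$ denotes the quotient of $\End(X)$ by its torsion ideal.

\begin{thm}[Theorem~\ref{thm:dich}]\label{thm:A}
For any generically semisimple category $\Tcat$ exactly one of the following statements holds.
\begin{enumerate}
\item The order $E(X)$ is nodal for every object $X$, and every indecomposable object has rank at most two.
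\item There are indecomposable objects of arbitrarily large rank.
\end{enumerate}
\end{thm}

A split nodal order is encoded by a ribbon graph. So a mere bound on ranks forces the ribbon graphs known from surface models to appear, with indecomposable objects of positive rank as edges.

For an order $\A$ we decide which case occurs. In Section~\ref{sec:dual} the canonical bimodule $\Hom_R(\A,R)$ is realized as a lattice $L$ in the algebra $K\otimes_R\A$, so that its powers can be formed.

\begin{thm}[Theorem~\ref{thm:orders} and Proposition~\ref{prp:wild}]\label{thm:B}
For any $R$-order $\A$ in a semisimple algebra the following conditions are equivalent.
\begin{enumerate}
\item $\A$ is nodal.
\item $L^2\subseteq\A$.
\item $E(X)$ is nodal for every object $X$ of $\Db(\md\A)$.
\item Every indecomposable object of $\Db(\md\A)$ has rank at most two.
\item The indecomposable perfect complexes have bounded rank.
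\item The indecomposable finitely generated modules have bounded rank.
\end{enumerate}
If they fail, then after a finite unramified extension of $R$ the classification of $\A$-modules contains the wild problem of classifying triples of flags.
\end{thm}

The second condition yields a morphism from the square of the derived Nakayama functor to the identity. For gentle orders such a morphism was constructed in \cite{Gn}, and it was the starting point of this work. The third condition requires no rigidity of $X$. Applied to tilting complexes, it gives the next statement.

\begin{thm}[Theorem~\ref{thm:closed}]\label{thm:C}
Let $\Gamma$ be a ring derived equivalent to an order $\A$, and let $\Gamma_0$ be its quotient by the largest ideal of finite length.
\begin{enumerate}
\item If $\A$ is nodal, then so is $\Gamma_0$.
\item If $\A$ is a gentle order, then $\Gamma_0$ is Morita equivalent to a gentle order.
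\end{enumerate}
In particular, both classes are closed under derived equivalence among orders.
\end{thm}

The higher powers of $L$ give invariants of all orders. For each simple factor of $K\otimes_R\A$ we define a real number, the \emph{depth}. It is the infimum of the levels of the Moy--Prasad lattices \cite{MP} contained in $\A$.

\begin{thm}[Theorem~\ref{thm:depth}]\label{thm:D}
An $R$-linear derived equivalence of orders preserves the depth at each simple factor.
\end{thm}

The proofs use no classification of indecomposable objects. To construct large indecomposables, we use an element of $L$ with suitable eigenvalues as a trace obstruction to splitting. This idea is borrowed from Crawley-Boevey's work on moment maps \cite{CB}. We do not classify the complexes over nodal orders, for which we refer to \cite{BD}, nor the nodal orders themselves up to derived equivalence.

Section~\ref{sec:prelim} fixes the setup. Section~\ref{sec:dual} proves that $\A$ is nodal if and only if $L^2\subseteq\A$, and Section~\ref{sec:end} shows that such inclusions pass to endomorphism orders. Section~\ref{sec:large} constructs modules of large rank. Section~\ref{sec:dich} contains the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}, and Section~\ref{sec:inv} those of Theorems~\ref{thm:C} and~\ref{thm:D}.

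\section{Preliminaries on orders and ranks}\label{sec:prelim}

\subsubsection*{Conventions on rings and modules}
Throughout, $R$ is a complete discrete valuation ring with uniformizer $\pi$, field of fractions $K$ and perfect residue field $\kk$. We write $KM=K\otimes_RM$. Modules are finitely generated right modules, and complexes are graded cohomologically.

We use freely that an $R$-algebra which is finitely generated as an $R$-module is semiperfect. Idempotents lift along surjections of such algebras, and a non-zero one is local if it has no non-trivial idempotents.

\subsection{Main setup}
An \emph{order} is an $R$-algebra $\A$, free of finite rank over $R$, such that $A=K\A$ is semisimple. We write $A=\prod_jA_j$ with simple factors $A_j$. The center $K_j$ of $A_j$ has a valuation ring $R_j$ with maximal ideal $\mx_j$ and residue field $\kk_j$. The \emph{rank} $\rk M$ of a $\A$-module $M$ is the length of $KM$ over $A$. A subset of $A$ is \emph{bounded} if it lies in a finitely generated $R$-submodule.

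By an \emph{extension} we mean a finite unramified extension $R\to R'$, applied to orders and modules via $-\otimes_RR'$. The order $\A$ is \emph{split} if each $A_j$ is a matrix algebra over $K_j$, each $\kk_j$ equals $\kk$, and $\A/\rad\A$ is a product of matrix algebras over $\kk$. We need the following standard facts; see \cite[Chapter~XII]{Se} and \cite[\S\S10, 39]{Re}.
\begin{itemize}
\item Every order becomes split after an extension, and radicals commute with extensions.
\item An order is hereditary if and only if its radical is projective. So heredity is preserved and reflected by extensions.
\item Every order lies in a maximal order, which is hereditary. A hereditary order $H$ with radical $J$ equals $\{a\in A\mid aJ\subseteq J\}$.
\item Let $\A$ be split and $H\supseteq\A$ hereditary. In suitable bases, $H$ is the product of the rings of matrices over $R_j$ which are block triangular modulo $\mx_j$. The algebra $\bar H=H/J$ is the product of the diagonal blocks, taken over $\kk$. The preimage in $H$ of a block triangular subalgebra of $\bar H$ is again hereditary.
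\end{itemize}

\subsection{Nodal orders}
\begin{dfn}\label{dfn:nodal}
An order $\A$ is \emph{subhereditary} if there is a hereditary order $H$ in $A$ whose radical $J$ satisfies $J\subseteq\A\subseteq H$. It is \emph{nodal} if $H$ can be chosen so that $J=\rad\A$ and the $\A$-module $S\otimes_\A H$ has length at most two for every simple $\A$-module $S$.
\end{dfn}
The notion of a nodal order is that of \cite{Dr,BD}. It is Morita invariant, and we count the zero ring as nodal. We write $\bar\A=\A/J$.

\begin{lem}\label{lem:nodal}
The following statements hold.
\begin{enumerate}
\item\label{n1} An order is nodal if and only if it is nodal after an extension.
\item\label{n2} Let $\A$ be basic and split, and let $H\supseteq\A$ be hereditary with $J=\rad\A$. Then $\A$ is nodal if and only if $\bar\A\subseteq\bar H$ is a product of diagonal embeddings of the forms
\[
\kk\subseteq\kk,\qquad\kk\subseteq\kk\times\kk,\qquad\kk\times\kk\subseteq\Mat_2(\kk).
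\]
We call these a \emph{transition}, a \emph{crossing} and a \emph{fork}, respectively.
\item\label{n3} A local nodal order has rank at most two as a module over itself.
\end{enumerate}
\end{lem}
\begin{proof}
\eqref{n1} A hereditary overorder with radical $\rad\A$ is determined by $\rad\A$. So its existence is unaffected by extensions. Assume that it exists, and set $N=\bar H/\bar\A$ and $\Theta=-\otimes_{\bar\A}N$. The length condition says that $\Theta$ sends simple modules to simple modules or zero. We claim that this holds if and only if $\Theta$ is full. Fullness means that $\bar\A\to\End_{\bar\A}(N)$ is surjective, so the claim implies \eqref{n1}.

A full functor clearly satisfies the length condition. For the converse, note that $\bar\A$-bimodules are semisimple because $\kk$ is perfect. The bimodules $\bar\A$ and $\bar H$ are isomorphic to their $\kk$-duals. Hence so is $N$, and $\Theta$ is self-adjoint. If $\Theta S=S'$ is simple, then $\Hom(S,\Theta S')\cong\End(S')$. Under the length condition this gives $\Theta S'\cong S$ and $\dim\End(S)=\dim\End(S')$. So $\Theta$ is full.

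\eqref{n2} Let $e_1,\ldots,e_n$ be the primitive idempotents of $\bar\A$. If $e_i$ has rank $m_{ih}$ in the $h$-th factor $\Mat_{d_h}(\kk)$ of $\bar H$, the length condition reads $\sum_hm_{ih}d_h\le2$ for all $i$. This gives the three listed cases.

\eqref{n3} Indecomposable projective $H$-modules have rank one. So $\rk\A$ is the length of $\bar H$ over $H$. This is at most the length of $\bar H=\bar\A\otimes_\A H$ over $\A$, and $\bar\A$ is simple.
\end{proof}

In the situation of \eqref{n2}, the blocks belonging to each factor $A_j$ are cyclically ordered. They are the half-edges of a ribbon graph whose vertices are the indices $j$. A crossing joins two half-edges, while a transition or a fork leaves a half-edge unmatched.

\begin{dfn}
A nodal order is of \emph{gentle type} if, after an extension which makes it split, its basic order has no forks.
\end{dfn}

\begin{lem}\label{lem:gentle}
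Let $R=\kk[[x]]$. The gentle orders of \cite{Gn} are precisely the basic orders of gentle type for which $A$ is a product of matrix algebras over $K$.
\end{lem}
\begin{proof}
By definition, a gentle order is a completed path algebra with relations, of the following form. Its quiver arises from a disjoint union of oriented cycles by identifying some disjoint pairs of vertices, and the relations forbid switching between the two branches at such a vertex. The completed path algebra of the cycles is a basic hereditary order $H$ in a product of matrix algebras over $K$. The gentle order is the preimage in $H$ of the subalgebra of $\bar H$ given by the identifications. So it has only transitions and crossings.

Conversely, let $\A$ be as in the statement. Then $\bar H$ is a product of matrix algebras over $\kk$. The algebra $\bar\A$ maps onto each of them, since this is true after an extension. Thus $\A$ is split, $H$ is basic, and $\A$ has the form just described by Lemma~\ref{lem:nodal}~\eqref{n2}.
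\end{proof}

\subsection{Generically semisimple categories}
For an $R$-linear category $\Tcat$, let $\Tcat_K$ be the idempotent completion of $K\otimes_R\Tcat$. The image of an object $X$ in $\Tcat_K$ is denoted by $KX$.

\begin{dfn}\label{dfn:gss}
An idempotent complete $R$-linear triangulated category $\Tcat$ is \emph{generically semisimple} if it satisfies the following conditions.
\begin{itemize}
\item Each $R$-module $\Hom(X,Y)$ is finitely generated.
\item Each algebra $K\End(X)$ is semisimple, so that $\Tcat_K$ is a semisimple abelian category.
\item No simple object $V$ of $\Tcat_K$ is isomorphic to $V[1]$.
\end{itemize}
The \emph{rank} $\rk X$ is the length of $KX$. The \emph{endomorphism order} $E(X)$ is the image of $\End(X)$ in $\End(KX)$.
\end{dfn}
Such a category has the Krull--Remak--Schmidt property, and $\rk X$ is the rank of $E(X)$ as a module over itself. Examples are $\Db(\md\Gamma)$ and its subcategory of perfect complexes, for any module-finite $R$-algebra $\Gamma$ such that $K\Gamma$ is semisimple. There $\rk X=\sum_i\rk H^i(X)$. The definition also allows categories with $[2]\cong\mathrm{id}$.

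\section{The logarithmic dual of an order}\label{sec:dual}

\subsection{A normalized trace form}
For each $j$ we lift the map $R_j\to\kk_j\to\kk$ given by the trace to an $R$-linear map $R_j\to R$, and we divide it by $\pi$. This gives a $K$-linear map $t_j\colon K_j\to K$ such that
\begin{equation}\label{eq:tj}
t_j(\mx_j)\subseteq R,\qquad \pi t_j(a)\equiv\tr_{\kk_j/\kk}(\bar a)\pmod\pi\quad\text{for }a\in R_j.
\end{equation}
Since $\kk$ is perfect, $\tr_{\kk_j/\kk}\neq0$. So $\mx_j$ is the largest fractional ideal which $t_j$ maps into $R$. One may think of $t_j$ as the residue against a differential form with a simple pole.

Let $t\colon A\to K$ be the sum of the compositions of the maps $t_j$ with the reduced traces $A_j\to K_j$. The form $t(ab)$ is symmetric and non-degenerate. For a full lattice $M$ in $A$ we set
\[
M^\perp=\{a\in A\mid t(aM)\subseteq R\}.
\]
Then $M^{\perp\perp}=M$. These constructions are compatible with extensions.

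\begin{dfn}
The \emph{logarithmic dual} of $\A$ is the lattice $L=\A^\perp$.
\end{dfn}
The form identifies $L$ with the canonical bimodule $\Hom_R(\A,R)$. Powers $L^n$ are formed in $A$. Another choice of the maps $t_j$ multiplies $L$ by an element of $\prod_j(1+\mx_j)$.

\begin{lem}\label{lem:her}
Let $H\supseteq\A$ be a hereditary order with radical $J$.
\begin{enumerate}
\item\label{h1} It holds that $H^\perp=J$. Hence $L\subseteq H$ if and only if $J\subseteq\A$.
\item\label{h2} Let $\A$ be split. Then $\pi t(a)\equiv\tr(\bar a)$ for $a\in H$, where $\tr$ is the sum of the traces on the factors of $\bar H$. If $J\subseteq\A$, then $J\subseteq L$, and $\bar L=L/J$ is the orthogonal complement of $\bar\A$ for the trace form of $\bar H$.
\item\label{h3} $\A$ is subhereditary if and only if $\bigcup_nL^n$ is bounded.
\end{enumerate}
\end{lem}
\begin{proof}
For \eqref{h1} we may assume that $\A$ is split. An element $a\in A_j$ lies in $H^\perp$ if and only if the matrix traces of all elements of $aH$ lie in $\mx_j$. By the block description of $H$, this means that $a\in J$. Statement \eqref{h2} follows from the same description and \eqref{eq:tj}.

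If $\A$ is subhereditary, all $L^n$ lie in one hereditary order by \eqref{h1}. If $\bigcup_nL^n$ is bounded, then $\A+L+L^2+\cdots$ is an order. It lies in a hereditary order, and \eqref{h1} applies again.
\end{proof}

\subsection{A criterion for nodality}
\begin{thm}\label{thm:crit}
An order $\A$ is nodal if and only if $L^2\subseteq\A$.
\end{thm}
\begin{proof}
Both conditions are unaffected by extensions. Both are Morita invariant: for an idempotent $e$ with $\A e\A=\A$ it holds that $(e\A e)^\perp=eLe$ and $(eLe)^2=eL^2e$. So we may assume that $\A$ is split and basic.

Let $\A$ be nodal. By Lemma~\ref{lem:her}~\eqref{h2}, the part of $\bar L$ belonging to a transition, a crossing or a fork is, respectively,
\begin{equation}\label{eq:Lbar}
0,\qquad\kk\cdot(1,-1),\qquad\begin{pmatrix}0&\kk\\\kk&0\end{pmatrix}.
\end{equation}
Hence $\bar L^2\subseteq\bar\A$, and so $L^2\subseteq\A$.

Conversely, let $L^2\subseteq\A$. Then $\A+L$ is an order. Let $H$ be minimal among the hereditary orders containing it. By Lemma~\ref{lem:her}, $J\subseteq\A\cap L$ and $\bar L$ is the orthogonal complement of $\bar\A$. By minimality, the algebra $C=\bar\A+\bar L$ lies in no proper block triangular subalgebra of $\bar H$. So every simple $\bar H$-module is simple over $C$, and $C$ is semisimple.

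We show that $\mathfrak r=\rad\bar\A$ is zero. Its elements are nilpotent and have trace zero, so $\mathfrak r\subseteq\bar L$. The space $\bar\A\cap\bar L$ is a two-sided ideal of $C$, because $\bar L$ is a bimodule and $\bar L^2\subseteq\bar\A$. Therefore $C\mathfrak rC\subseteq\bar\A$ and
\[
(\mathfrak rC)^2=\mathfrak r\,(C\mathfrak rC)\subseteq\mathfrak r .
\]
So $\mathfrak rC$ is a nilpotent right ideal of $C$, and $\mathfrak r=0$. This shows that $J=\rad\A$.

Now $\bar\A=\kk e_1\times\cdots\times\kk e_n$, and we may assume that the idempotents $e_i$ are diagonal in $\bar H$. All off-diagonal matrix units $E_{ab}$ then lie in $\bar L$.
\begin{itemize}
\item There is no block of size at least three, since $E_{12}E_{23}=E_{13}\notin\bar\A$.
\item For a block of size two, both $E_{11}=E_{12}E_{21}$ and $E_{22}$ lie in $\bar\A$. This is a fork.
\item Any remaining $e_i$ is the sum of the units of $r$ blocks of size one. If $r\ge3$, then $(1,-1,0,\ldots,0)\in\kk^r$ lies in $\bar L$, but its square is not a multiple of $e_i$. So $e_i$ gives a transition or a crossing.
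\end{itemize}
Thus $\A$ is nodal by Lemma~\ref{lem:nodal}~\eqref{n2}.
\end{proof}

\section{Endomorphism orders of complexes}\label{sec:end}

\subsection{Powers of the logarithmic dual}
For an $A$-module $U$, each simple factor of $\End_A(U)$ has one of the fields $K_j$ as its center. So the maps $t_j$ define a form on $\End_A(U)$, again denoted by $t$. It is additive on short exact sequences. For a projective $\A$-module $P$ it holds that
\begin{equation}\label{eq:projdual}
\End(P)^\perp=\Hom(P,PL),
\end{equation}
as one sees by reduction to $P=\A$.

For $X\in\Db(\md\A)$, the ring $E(X)$ is an order in $\prod_i\End_A(H^iKX)$. The center of $A$ acts on this algebra. Let $\sigma$ be its central element which equals $(-1)^i$ on the $i$-th factor.

\begin{prp}\label{prp:dual}
Let $X\in\Db(\md\A)$ and $E=E(X)$.
\begin{enumerate}
\item\label{d1} Let $X$ be a bounded complex of projective modules. Then $\sigma E^\perp$ consists of the maps induced on $H^*KX$ by the chain maps $X\to XL$.
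\item\label{d2} If $z$ is central in $A$ and $zL^n\subseteq\A$, then $z\sigma^n(E^\perp)^n\subseteq E$.
\end{enumerate}
\end{prp}
\begin{proof}
\eqref{d1} The complexes $C=\Hom^\bullet(X,X)$ and $C'=\Hom^\bullet(X,XL)$ are lattices in $\Hom_A^\bullet(KX,KX)$. For $\phi$ and $\psi$ of opposite degrees we set
\[
\langle\phi,\psi\rangle=\sum_i(-1)^i\,t(\phi\psi|_{KX^i}).
\]
As in \eqref{eq:projdual}, this pairing of $C$ and $C'$ is perfect in each degree. It is compatible with the differentials, because the alternating trace vanishes on graded commutators. So $C'\cong\Hom_R(C,R)$. By the universal coefficient theorem, the map $H^0C'\to\Hom_R(H^0C,R)$ is surjective.

For chain maps, additivity of $t$ shows that $\langle\phi,\psi\rangle=t(\sigma\cdot H^*(\phi\psi))$. Hence the image of $H^0C'$ in $KE$ is $\sigma E^\perp$.

\eqref{d2} Let $X$ be as in \eqref{d1}. A composition of $n$ chain maps $X\to XL$, viewed as endomorphisms of $KX$, maps $X$ into $XL^n$. After multiplication with $z$ it is a chain endomorphism of $X$. So the claim follows from \eqref{d1}.

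In general, choose $N$ such that $H^iX=0$ for $i\le-N$. Let $X'$ be the subcomplex of a projective resolution of $X$ formed by the terms of degree at least $-N$. Each endomorphism of $X$ lifts to the resolution and restricts to $X'$. Each endomorphism of $X'$ induces one of $\tau_{>-N}X'\cong X$. Hence $E=\varepsilon E(X')$, where $\varepsilon$ is the central idempotent of $KE(X')$ given by the degrees $i>-N$. It follows that $E^\perp=E(X')^\perp\cap\varepsilon KE(X')$. So the inclusion for $X'$ implies the one for $X$.
\end{proof}

The first statement is a form of the relative Serre duality of \cite{IR}.

\begin{cor}\label{cor:end}
If $\A$ is nodal, respectively subhereditary, then so is $E(X)$ for every $X\in\Db(\md\A)$.
\end{cor}
\begin{proof}
In the nodal case, apply Proposition~\ref{prp:dual}~\eqref{d2} with $n=2$ and $z=1$, together with Theorem~\ref{thm:crit}. In the subhereditary case, apply it for all $n$ with one power $z$ of $\pi$, together with Lemma~\ref{lem:her}~\eqref{h3}.
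\end{proof}

\subsection{Orders of gentle type}
\begin{prp}\label{prp:gentle}
If $\A$ is of gentle type, then so is $E(X)$ for every perfect complex $X$.
\end{prp}
\begin{proof}
The formation of $E(X)$ commutes with extensions. So we may assume that $\A$ and $E(X)$ are split and that $\A$ is basic. By Corollary~\ref{cor:end}, $E(X)$ is nodal.

Suppose that its basic order has a fork. The two idempotents of the fork correspond to indecomposable summands $Y_1,Y_2$ of $X$, each of rank one. Let $Y=Y_1\oplus Y_2$, represented by a minimal complex of projective modules, and let $E=E(Y)$. By \eqref{eq:Lbar}, the ideal $(E^\perp)^2$ of $E$ maps onto $E/\rad E$. So it equals $E$.

By Proposition~\ref{prp:dual}~\eqref{d1}, there is a chain map $\phi\colon Y\to Y$ with image in $YL^2$ whose class in $E$ is the identity. The torsion ideal of $\End(Y)$ contains no non-zero idempotent, so it lies in the radical. Thus $\phi$ is a homotopy equivalence. As $Y$ is minimal, $\phi$ is an isomorphism of complexes. Hence $PL^2=P$ for each indecomposable summand $P$ of each term of $Y$.

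If $P$ belongs to a transition of $\A$, then $PL^2\subseteq PJ\ne P$ by \eqref{eq:Lbar}. So all these modules belong to crossings and have rank two. Then $\sum_i(-1)^i\rk H^iY_1$ is even, which contradicts $\rk Y_1=1$.
\end{proof}

\section{Modules of large rank}\label{sec:large}
In this section, $\A$ is an order which is not nodal.

\subsection{Flagged projective modules}
Assume that $\A$ is split. A \emph{flagged projective} $(P,F)$ consists of a projective $\A$-module $P$ and a composition series
\[
0=F_0\subset F_1\subset\cdots\subset F_r=KP
\]
over $A$. Let $\End(P,F)$ be the ring of endomorphisms of $P$ which preserve each $F_i$. The image of an idempotent of this ring is again a flagged projective, after deleting repetitions from the induced series. We call $(P,F)$ \emph{indecomposable} if $\End(P,F)$ is local.

An endomorphism of $KP$ which preserves the series acts on $F_i/F_{i-1}$ by an element of some field $K_{j(i)}$. We call these elements its \emph{eigenvalues}.

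\begin{lem}\label{lem:parity}
Let $(P,F)$ be a flagged projective whose indecomposable summands have rank at most two. Let $\xi\in\Hom(P,PL)$ preserve the series and have eigenvalues $\lambda_i\in R_{j(i)}$. Then the polynomial $\prod_i(1-s\bar\lambda_i)$ lies in $\kk[s^2]$.
\end{lem}
\begin{proof}
The eigenvalues of an idempotent $e\in\End(P,F)$ are $0$ or $1$. Let $I$ be the set of indices at which the eigenvalue is $1$. By \eqref{eq:projdual},
\[
\sum_{i\in I}t_{j(i)}(\lambda_i)=t(e\xi)\in R.
\]
By \eqref{eq:tj} this means that $\sum_{i\in I}\bar\lambda_i=0$. So a decomposition into indecomposable summands partitions the residues $\bar\lambda_i$ into single zeros and pairs $\{\lambda,-\lambda\}$.
\end{proof}

\begin{prp}\label{prp:three}
After an extension, $\A$ is split and has an indecomposable flagged projective of rank at least three.
\end{prp}
\begin{proof}
We may assume that $\A$ is split. By Lemma~\ref{lem:parity}, it suffices to find a square matrix $\xi$ over $L$ with the following properties, after a further extension. It is triangularizable in each factor of $A$, its eigenvalues $\lambda_i$ are integral, and $\prod_i(1-s\bar\lambda_i)\notin\kk[s^2]$.

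Let $b_1,\ldots,b_m$ be rectangular matrices whose product is defined and square. Let $\xi(b_1,\ldots,b_m)$ be the block matrix with $b_a$ in position $(a,a+1)$, indices taken modulo $m$, and zeros elsewhere. Over a field it holds that
\begin{equation}\label{eq:cyc}
\det\bigl(1-s\,\xi(b_1,\ldots,b_m)\bigr)=\det(1-s^mb_1\cdots b_m).
\end{equation}

\emph{Case 1: $\A$ is subhereditary.} Choose $H$ with $J\subseteq\A\subseteq H$, so that $J\subseteq L\subseteq H$. By Theorem~\ref{thm:crit}, $L^2\not\subseteq\A=L^\perp$. So there are $b_1,b_2,b_3\in L$ with $t(b_1b_2b_3)\notin R$, that is, with $\tr(\bar b_1\bar b_2\bar b_3)\ne0$.

After an extension, the image of $\xi(b_1,b_2,b_3)$ in each factor of $\Mat_3(\bar H)$ is triangularizable. Choose bases adapted to the hereditary order $\Mat_3(H)$ in which these images are triangular. Lift them to a block diagonal triangular element $\xi\in\Mat_3(H)$. It differs from $\xi(b_1,b_2,b_3)$ by a matrix over $J$, so it has entries in $L$.

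By \eqref{eq:cyc}, the polynomial $\prod_i(1-s\bar\lambda_i)$ is the product of the determinants of $1-s^3\bar b_1\bar b_2\bar b_3$ in the factors of $\bar H$. Its coefficient of $s^3$ is $-\tr(\bar b_1\bar b_2\bar b_3)\ne0$.

\emph{Case 2: $\A$ is not subhereditary.} Let $\Om=\prod_j\Om_j$ be a maximal order containing $\A$. Choose $c$ with $\pi^c\Om\subseteq\A\cap L$, and write $\Om L^n\Om=\prod_j\mx_j^{v_j(n)}\Om_j$. Then
\begin{equation}\label{eq:sandwich}
\pi^{2c}\,\Om L^n\Om\subseteq L^n,\qquad\pi^cL^n\subseteq L^{n+1}.
\end{equation}
By Lemma~\ref{lem:her}~\eqref{h3}, there is an index $j$ such that $v_j(n)$ is unbounded below. By the second inclusion, it is unbounded below along every arithmetic progression. So the first inclusion gives an odd integer $m\ge3$, invertible in $\kk$, with $\Om_j\subseteq L^m$.

A primitive idempotent $e$ of $\Om_j$ is therefore a sum of products of $m$ elements of $L$. Equivalently, $e=b_1\cdots b_m$ with a row $b_1$, a column $b_m$ and diagonal matrices $b_2,\ldots,b_{m-1}$, all over $L$.

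Let $\xi=\xi(b_1,\ldots,b_m)$. By \eqref{eq:cyc}, $\det(1-s\xi)$ equals $1-s^m$ in the factor $A_j$ and $1$ in all other factors. Adjoining the $m$-th roots of unity is an unramified extension. After it, $\xi$ is triangularizable and $\prod_i(1-s\bar\lambda_i)=1-s^m\notin\kk[s^2]$.
\end{proof}

\subsection{From triples of flags to modules}
A \emph{triple of flags} $\W$ of length $l$ is a finite-dimensional $\kk$-vector space $\bar W$ with three filtrations
\[
0=\bar W_{i,0}\subseteq\bar W_{i,1}\subseteq\cdots\subseteq\bar W_{i,l}=\bar W,\qquad i=1,2,3.
\]
Morphisms are linear maps which respect the filtrations. These are the representations with injective maps of a star-shaped quiver, and their classification is wild for $l\ge4$. We set $d(\W)=\dim\bar W/\bar W_{3,l-1}$.

\begin{prp}\label{prp:wild}
After an extension, there is a simple $A$-module $V$ with the following property. To each triple of flags $\W$ one can attach an endomorphism $z_\W$ of a projective $\A$-module, with cokernel $M_\W$, such that the following statements hold.
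\begin{enumerate}
\item\label{w1} The kernel and the cokernel of $Kz_\W$ are isomorphic to $V^{d(\W)}$.
\item\label{w2} If $\W$ is indecomposable, then so is $M_\W$.
\item\label{w3} If $\W$ and $\W'$ have the same length and $M_\W\cong M_{\W'}$, then $\W\cong\W'$.
\end{enumerate}
\end{prp}
\begin{proof}
\emph{The constants.} Let $(P,F)$ be an indecomposable flagged projective of rank $r\ge3$, as in Proposition~\ref{prp:three}. Set $V=KP/F_{r-1}$. Choose orthogonal idempotents $\epsilon_1,\ldots,\epsilon_r$ of $\End_A(KP)$ such that $F_i$ is the image of $\epsilon_1+\cdots+\epsilon_i$. We identify $\epsilon_i\End_A(KP)\epsilon_i$ with $K_{j(i)}$.

Choose $c\ge1$ such that $\pi^c\epsilon_i\End(P)\epsilon_i\subseteq\mx_{j(i)}$ for all $i$. The ring
\[
O=\End(P,F)+\pi^c\End(P)
\]
is local. For each $i$, the reduction of $\epsilon_i\phi\epsilon_i$ modulo $\mx_{j(i)}$ defines an $R$-algebra homomorphism $O\to\kk$. Since $O$ is local, all of these coincide with the residue map $\phi\mapsto\bar\phi$.

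The subring $\End(P,F)$ is the kernel of the map $\phi\mapsto(\epsilon_{i'}\phi\epsilon_i)_{i'>i}$ from $\End(P)$ to a finite-dimensional $K$-vector space. So there is an integer $m\ge c$ such that, for $\phi\in\End(P)$,
\begin{equation}\label{eq:approx}
\epsilon_{i'}\phi\epsilon_i\in\pi^m\epsilon_{i'}\End(P)\epsilon_i\ \text{ for all }i'>i\quad\Longrightarrow\quad\phi\in O.
\end{equation}
We enlarge $m$ so that $\pi^m\epsilon_i\in\pi\End(P)$ for all $i$.

\emph{The construction.} Let $\W$ be a triple of flags of length $l$. For $3<i\le r$ we define the $i$-th flag to be the third one. Lift $\bar W$ to a free $R$-module $W$. For each $i$, choose orthogonal idempotents $p_{i,1},\ldots,p_{i,l}$ of $\End_R(W)$ with sum $1$ whose reductions split the $i$-th flag.

Order the pairs $(i,a)$ lexicographically and set $n(i,a)=(i-1)l+a$. We define
\[
z_\W=\sum_{(i,a)\ne(r,l)}\pi^{m\,n(i,a)}\,\epsilon_i\otimes p_{i,a}\ \in\ \pi\End(P\otimes_RW).
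\]
Then \eqref{w1} is clear, and $P\otimes_RW$ is a projective cover of $M_\W$.

\emph{Morphisms.} A morphism $M_\W\to M_{\W'}$ lifts to an element
\[
\phi\in\End(P)\otimes_R\Hom_R(W,W')
\]
such that $\phi z_\W=z_{\W'}\psi$ for some element $\psi$ of the same module. Let $(i',a')>(i,a)$. We multiply this equation by $\epsilon_{i'}\otimes p'_{i',a'}$ on the left and by $\epsilon_i\otimes p_{i,a}$ on the right. This gives
\begin{equation}\label{eq:small}
(\epsilon_{i'}\otimes p'_{i',a'})\,\phi\,(\epsilon_i\otimes p_{i,a})\ \in\ \pi^m\epsilon_{i'}\End(P)\epsilon_i\otimes_R\Hom_R(W,W').
\end{equation}
For $i'>i$, we sum over all $a$ and $a'$ and apply \eqref{eq:approx}. It follows that $\phi$ is a matrix over $O$, so it has a residue $\bar\phi\colon\bar W\to\bar W'$. For $i'=i$ and $a'>a$, formula \eqref{eq:small} shows that $\bar p'_{i,a'}\,\bar\phi\,\bar p_{i,a}=0$. Hence $\bar\phi$ is a morphism $\W\to\W'$.

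An isomorphism $M_\W\to M_{\W'}$ lifts to an isomorphism $\phi$ of projective covers. The argument above applies to both $\phi$ and $\phi^{-1}$, which proves \eqref{w3}.

Finally, let $\mathcal E$ be the ring of endomorphisms of $P\otimes_RW$ which preserve the image of $z_\W$. It maps onto $\End(M_\W)$. The kernel of the ring homomorphism $\mathcal E\to\End(\W)$, $\phi\mapsto\bar\phi$, consists of matrices over $\rad O$. So it contains no non-zero idempotent. If $\End(\W)$ is local, then $\mathcal E$ has no non-trivial idempotents and is local. This proves \eqref{w2}.
\end{proof}

The next statement holds over the original ring $R$.

\begin{cor}\label{cor:large}
For each $n$ there is an endomorphism $z_0$ of a projective $\A$-module with the following properties. The kernel and the cokernel of $Kz_0$ are direct sums of copies of one and the same simple $A$-module, and the cokernel of $z_0$ has an indecomposable summand of rank at least $n$.
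\end{cor}
\begin{proof}
Let $R\to R'$ be an extension as in Proposition~\ref{prp:wild}, with residue field $\kk'$, and let $d=n[R':R]$. On $\bar W=\kk'^d\oplus\kk'^d$ we take the standard complete flag, the opposite flag, and a flag with a single proper non-zero subspace, placed in position $l-1$. For this subspace we take the graph of the $d\times d$ matrix all of whose entries are $1$.

An endomorphism of this triple $\W$ is diagonal and preserves the graph, so it is scalar. Hence $M_\W$ is indecomposable of rank $d$ over $\A\otimes_RR'$.

Let $z_0$ be $z_\W$, regarded over $\A$. The restriction of $V$ to $A$ is isotypic, which gives the first property. Since $R'$ is separable over $R$, the module $M_\W$ is a summand of $M_\W\otimes_RR'$. So it is a summand of $M\otimes_RR'$ for some indecomposable summand $M$ of the $\A$-module $M_\W$. Therefore $d\le[R':R]\rk M$.
\end{proof}

\section{The dichotomy for triangulated categories}\label{sec:dich}
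Let $\Tcat$ be a generically semisimple category. We transfer the modules of the previous section to $\Tcat$ by taking cones of highly divisible morphisms.

\begin{prp}\label{prp:cone}
If $E=E(X)$ is not nodal for some object $X$, then $\Tcat$ has indecomposable objects of arbitrarily large rank.
\end{prp}
\begin{proof}
Fix $n$. Let $z_0$ be an endomorphism of a projective $E$-module $P$ as in Corollary~\ref{cor:large}, and let $M$ be its cokernel. By lifting idempotents, we find $X_0\in\add X$ such that $P$ is the quotient of $\Hom(X,X_0)$ by its torsion. We lift $z_0$ to an endomorphism of $X_0$, again denoted by $z_0$.

Choose $c$ such that $\pi^c$ annihilates the torsion of $\Hom(X,X_0)$ and of $\Hom(X_0,X_0[1])$. Set $z=\pi^{2c}z_0$. There is a morphism of triangles
\[
\begin{array}{ccccccc}
X_0&\xrightarrow{\ \pi^c\ }&X_0&\longrightarrow&Z&\xrightarrow{\ \partial\ }&X_0[1]\\[2pt]
\big\|&&\big\downarrow{\scriptstyle\pi^cz_0}&&\big\downarrow{\scriptstyle u}&&\big\|\\[2pt]
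X_0&\xrightarrow{\ z\ }&X_0&\xrightarrow{\ i\ }&Y&\xrightarrow{\ p\ }&X_0[1].
\end{array}
\]
By the upper triangle, $\pi^{2c}$ annihilates $\Hom(X_0,Z)$. Consider the $\End(X)$-submodule
\[
M'=\pi^{2c}\,i\circ\Hom(X,X_0)\ \subseteq\ \Hom(X,Y).
\]
For $a\in\Hom(X,X_0)$ it holds that $\pi^{2c}ia=0$ if and only if $\pi^{2c}(a-z_0b)=0$ for some $b$. By the choice of $c$, this means that the class of $a$ lies in $z_0P$. Hence $M'\cong M$.

We claim that every $\psi\in\End(Y)$ preserves $M'$. The morphism $g=p\psi i$ satisfies $gz=0$ and $z[1]g=0$. So, in $\Tcat_K$, it factors through a morphism from the cokernel of $z$ to the shifted kernel of $z$. This is a morphism $V^a\to V[1]^b$ for a simple object $V$, and it vanishes since $V\not\cong V[1]$.

Thus $g$ is torsion and $\pi^cg=0$. So $g=\partial g'$ for some $g'\colon X_0\to Z$. Then $p(\psi i-ug')=0$, and $\psi i=ug'+i\phi$ for some $\phi\in\End(X_0)$. It follows that $\pi^{2c}\psi i=\pi^{2c}i\phi$, which proves the claim.

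Let $Y=\bigoplus_lY_l$ with indecomposable objects $Y_l$. By the claim, $M'$ is the direct sum of the modules $M'\cap\Hom(X,Y_l)$. By the Krull--Remak--Schmidt theorem, one of them has a summand of rank at least $n$. The length of $\Hom(KX,KY_l)$ over $KE$ is at most $\rk Y_l$. Hence $\rk Y_l\ge n$ for some $l$.
\end{proof}

\begin{thm}\label{thm:dich}
Exactly one of the following statements holds.
\begin{enumerate}
\item $E(X)$ is nodal for all objects $X$ of $\Tcat$, and all indecomposable objects have rank at most two.
\item $\Tcat$ has indecomposable objects of arbitrarily large rank.
\end{enumerate}
\end{thm}
\begin{proof}
If $X$ is indecomposable, then $E(X)$ is local or zero. If it is nodal, Lemma~\ref{lem:nodal}~\eqref{n3} gives $\rk X\le2$. So the first statement holds when all $E(X)$ are nodal. Otherwise the second one holds by Proposition~\ref{prp:cone}.
\end{proof}

\begin{thm}\label{thm:orders}
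For any order $\A$ the six conditions of Theorem~\ref{thm:B} are equivalent.
\end{thm}
\begin{proof}
Theorem~\ref{thm:crit} shows (1) $\Leftrightarrow$ (2), and Corollary~\ref{cor:end} shows (1) $\Rightarrow$ (3). Lemma~\ref{lem:nodal}~\eqref{n3} gives (3) $\Rightarrow$ (4), and (4) implies both (5) and (6).

Assume that $\A$ is not nodal. Then (6) fails by Corollary~\ref{cor:large}. Since $E(\A)=\A$, Proposition~\ref{prp:cone} applies to the category of perfect complexes, and (5) fails as well.
\end{proof}

\section{Invariants of derived equivalent orders}\label{sec:inv}

\subsection{Closure under derived equivalence}
Let $\Gamma$ be a ring derived equivalent to an order $\A$. By Rickard's theorem \cite{Ri}, $\Gamma\cong\End(T)$ for a tilting complex $T$ over $\A$. This makes $\Gamma$ a module-finite $R$-algebra. Its torsion ideal is the largest ideal of finite length, so the quotient $\Gamma_0$ of Theorem~\ref{thm:C} is $E(T)$. If $\Gamma$ is an order for some $R$-algebra structure, it has no non-zero ideal of finite length, and $\Gamma_0=\Gamma$.

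\begin{thm}\label{thm:closed}
In the notation above, the following statements hold.
\begin{enumerate}
\item If $\A$ is subhereditary, nodal or of gentle type, then $\Gamma_0$ has the same property.
\item If $\A$ is a gentle order over $\kk[[x]]$, then $\Gamma_0$ is Morita equivalent to a gentle order.
\item Up to Morita equivalence, only finitely many orders are derived equivalent to a given gentle order.
\end{enumerate}
\end{thm}
\begin{proof}
The first statement follows from Corollary~\ref{cor:end} and Proposition~\ref{prp:gentle}. If $\A$ is a gentle order, then $A$ is a product of matrix algebras over $K$, and hence so is $KE(T)$. So the second statement follows from Lemma~\ref{lem:gentle}. For the third, the number of simple modules is a derived invariant, and there are only finitely many gentle quivers with a given number of vertices.
\end{proof}

The proof of the first two statements applies to $E(X)$ for every perfect complex $X$. So they remain valid if we only assume that the perfect complexes over $\Gamma$ embed fully faithfully into those over $\A$.

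\subsection{The depth of an order}
Let $\A$ be any order, $\Om=\prod_j\Om_j$ a maximal order containing it, and $L_j$ the projection of $L$ to $A_j$. Let $v_j(n)$ be the largest integer $v$ such that $L_j^n\subseteq\mx_j^v\Om_j$. This sequence is superadditive. It is bounded above by a linear function, since $L$ contains $\pi^c\A$ for some $c$.

\begin{dfn}
The \emph{depth} of $\A$ at $A_j$ is the real number
\[
\delta_j(\A)=-\lim_{n\to\infty}\frac{v_j(n)}{n}.
\]
\end{dfn}
The depth does not depend on $\Om$ or on the maps $t_j$, and it is unchanged by extensions. The next statement describes it without reference to $L$.

Assume that $A_j=\End_{K_j}(U)$, and normalize the valuation of $K_j$ to have value group $\Z$. For an additive norm $\alpha\colon U\to\mathbb{R}\cup\{\infty\}$ and $r\in\mathbb R$, the \emph{Moy--Prasad lattices} \cite{MP} are
\begin{align*}
\mathfrak a_{\alpha,r}&=\{a\in A_j\mid\alpha(au)\ge\alpha(u)+r\text{ for all }u\ne0\},\\
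\mathfrak a_{\alpha,r+}&=\{a\in A_j\mid\alpha(au)>\alpha(u)+r\text{ for all }u\ne0\}.
\end{align*}

\begin{prp}\label{prp:MP}
If $\A$ is split, then
\[
\delta_j(\A)=\inf\{r\mid\mathfrak a_{\alpha,r+}\subseteq\A\text{ for some norm }\alpha\}.
\]
\end{prp}
\begin{proof}
Any norm is diagonal in some basis of $U$. In this basis one sees that $\mathfrak a_{\alpha,r+}$ and $\mathfrak a_{\alpha,-r}$ are dual lattices in $A_j$. So $\mathfrak a_{\alpha,r+}\subseteq\A$ if and only if $L_j\subseteq\mathfrak a_{\alpha,-r}$. In this case $L_j^n\subseteq\mathfrak a_{\alpha,-nr}$ for all $n$, and $\delta_j(\A)\le r$.

For the converse we use the construction of Rota and Strang \cite{RS}. Let $r>\delta_j(\A)$, let $\alpha_0$ be any norm, and set $L_j^0=\{1\}$. Define
\[
\alpha(u)=\inf\{\alpha_0(au)+nr\mid n\ge0,\ a\in L_j^n\}.
\]
Since $v_j(n)+nr$ is bounded below, $\alpha$ differs from $\alpha_0$ by a bounded amount and is a norm. By construction, $L_j\subseteq\mathfrak a_{\alpha,-r}$.
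\end{proof}

\begin{thm}\label{thm:depth}
The following statements hold for any order $\A$.
\begin{enumerate}
\item Let $X\in\Db(\md\A)$. The depth of $E(X)$ at any simple factor arising from $A_j$ is at most $\delta_j(\A)$.
\item An $R$-linear derived equivalence between $\A$ and an order $\Gamma$ induces a bijection between the simple factors of $K\A$ and $K\Gamma$ which preserves depths.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Choose $b$ with $\mx_j^b\Om_j\subseteq\A$. For each $n$, let $z_n\in K_j$ have valuation $b-v_j(n)$, and regard it as a central element of $A$. Then $z_nL^n\subseteq\A$. By Proposition~\ref{prp:dual}~\eqref{d2}, the union of the sets $z_n(E(X)^\perp)^n$ is bounded. Dividing valuations by $n$ and passing to the limit gives the claim.

(2) The simple factors of $A$ correspond to the shift orbits of simple objects in $\Db(\md A)$. So the equivalence induces a bijection of simple factors. We apply (1) to the images of $\Gamma$ and of $\A$ under the equivalence and its inverse, respectively.
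\end{proof}

\begin{rmk}
Let $\A=(\pi^{m_{ab}}R)_{a,b}$ be a tiled order in $\Mat_n(K)$. Then $L=(\pi^{1-m_{ba}}R)_{a,b}$. Hence $1+\delta(\A)$ is the maximum of the means
\[
\tfrac1l\,(m_{a_1a_2}+m_{a_2a_3}+\cdots+m_{a_la_1})
\]
over all cycles of indices, and this maximum is a derived invariant. For example, the orders
\[
\begin{pmatrix}R&\pi^mR\\R&R\end{pmatrix},\qquad m\ge1,
\]
have the same center, the same generic fiber and the same Cartan matrix, but their depths are $m/2-1$. The order is hereditary for $m=1$ and has a single fork for $m=2$. For $m\ge3$ it has indecomposable modules of arbitrarily large rank.
\end{rmk}

\end{document}
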